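\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\Vect}{Vect}
\DeclareMathOperator{\Pont}{Pont}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Gelfand--Fuks cohomology and the Pontryagin ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

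\begin{document}

\begin{abstract}
We prove that the Gelfand--Fuks cochain algebra of a closed manifold depends on the tangent bundle only through the subring of cohomology generated by the rational Pontryagin classes. Within an orientable homotopy type, enlarging this subring raises no Gelfand--Fuks Betti number and lowers at least one. The rational fibre homotopy type of the Haefliger--Bott--Segal bundle is classified by the same subring. We deduce that Gelfand--Fuks cohomology is a homotopy invariant of closed $n$-manifolds if and only if $n\le 5$.
\end{abstract}

\maketitle

\section{Introduction}

The smooth vector fields on a manifold $M$ form a topological Lie algebra $\Vect(M)$. Its continuous alternating real forms, with the Chevalley--Eilenberg differential, make up the \emph{Gelfand--Fuks cochain algebra} $C^*_{GF}(M)$. Throughout, $M$ and $N$ are \emph{closed, connected} and \emph{smooth} of dimension $n\ge1$. The cohomology $H^*_{GF}(M)$ is finite-dimensional in each degree \cite{GF69}, and we write
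$$\beta_j(M)=\dim_{\R}H^j_{GF}(M).$$

Haefliger \cite{Hae76} and Bott--Segal \cite{BS} identified $H^*_{GF}(M)$ with the real cohomology of the space of sections of a bundle
$$X_n\longrightarrow X(M)\longrightarrow M$$
associated with $TM\otimes\C$. It follows that $H^*_{GF}(M)$ is determined by the homotopy type of $M$ together with the rational Pontryagin classes $p_i(M)$. Their theorem does not say how much of this information survives the passage to sections.

\begin{question}\label{qu:main}
How does $H^*_{GF}(M)$ depend on the Pontryagin classes? In particular, is it a homotopy invariant of $M$?
\end{question}

\subsection{The Pontryagin ring}
Let $\Pont(M)\subset H^*(M;\Q)$ be the graded subalgebra generated by the $p_i(M)$. We regard it as a subalgebra only, with no preferred generators.

\begin{theorem}[Theorem \ref{thm:main}]\label{thm:intromain}
Let $f\colon M\to N$ be a homotopy equivalence.
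\begin{enumerate}
\item If $f^*\Pont(N)=\Pont(M)$, then $C^*_{GF}(M)$ and $C^*_{GF}(N)$ are quasi-isomorphic commutative differential graded algebras.
\item If $f^*\Pont(N)\subset\Pont(M)$, then $\beta_j(M)\le\beta_j(N)$ for all $j$.
\item If $f^*\Pont(N)\subset\Pont(M)$ and $M$ is orientable, then for $0<k\le n$
$$\beta_{n+k}(N)-\beta_{n+k}(M)\ \ge\ \dim\Pont^k(M)-\dim\Pont^k(N).$$
\end{enumerate}
\end{theorem}

Thus two orientable manifolds with nested Pontryagin rings have isomorphic Gelfand--Fuks cohomology exactly when the rings coincide. For the bundle $X(M)$ itself we need neither nesting nor orientability.

\begin{theorem}[Theorem \ref{thm:fibrations}]\label{thm:introfibrations}
Let $f\colon M\to N$ be a homotopy equivalence. The fibrewise rationalisations of $X(M)$ and $f^*X(N)$ are fibre homotopy equivalent if and only if $f^*\Pont(N)=\Pont(M)$.
\end{theorem}

When all $p_i(M)$ vanish, the section space may be replaced by $\map(M,X_n)$. This is the setting of the computations of Cohen--Taylor \cite{CT}. We show that the hypothesis is necessary, even for Betti numbers.

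\begin{corollary}[Corollary \ref{cor:untwisting}]
An orientable $M$ satisfies $\beta_j(M)=\dim H^j(\map(M,X_n))$ for all $j$ if and only if all its rational Pontryagin classes vanish.
\end{corollary}

\subsection{Homotopy invariance}
Homotopy invariance is sometimes listed as a consequence of the Haefliger--Bott--Segal theorem, for instance in the survey \cite[\S20]{Tu}. It holds only in low dimensions.

\begin{theorem}[Theorem \ref{thm:invariance}]
For $n\le5$, the ring $H^*_{GF}(M)$ depends only on the homotopy type of $M$. For every $n\ge6$, there are homotopy equivalent simply connected $n$-manifolds with different values of $\beta_{n+4}$.
\end{theorem}

For example, $\beta_{10}(S^2\times S^4)=11$, whereas some manifolds homotopy equivalent to $S^2\times S^4$ have $\beta_{10}=0$. By contrast, all manifolds homotopy equivalent to $\C P^3$ have the same Gelfand--Fuks cohomology ring, although $p_1$ takes infinitely many values on them.

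The closest earlier work concerns the \emph{diagonal} subcomplex of $C^*_{GF}(M)$, introduced in \cite{GF69} and computed by Guillemin \cite{Gui} and Losik \cite{Los}; see \cite[\S2.4]{Fuks}, and \cite{Mia} for a recent account of the diagonal filtration. It has been known since then that Pontryagin classes enter its differentials. Our Proposition \ref{prop:losik} is the low-degree form of Losik's theorem, and the example on $S^2\times S^4$ needs only that result, Vey's basis and surgery. We have not found such an example in the literature, nor Theorems \ref{thm:intromain} and \ref{thm:introfibrations}. The proof of the strict inequalities uses the known technique of splitting cohomology into weightspaces for rational symmetries of a fibre. It is applied to section spaces with spherical fibres in \cite{Sta}, where the twist by the tangent bundle has no rational effect.

\begin{notation}
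The (co)homology of spaces has coefficients in $\Q$. We write $\Lambda V$ or $\Sym V$ for the free graded commutative algebra on $V$, and $V^\vee$ for the graded dual. We abbreviate ``commutative differential graded algebra'' to \emph{cdga}.
\end{notation}

\section{The bundle $X(M)$, twistings, and models}\label{sec:models}

Let $P=\Q[c_1,\dots,c_n]=H^*(BU(n))$, with $|c_i|=2i$, and let $I\subset P$ be the ideal spanned by all elements of degree greater than $2n$. The $2n$-skeleton $Y\subset BU(n)$ for the Schubert cell structure has $H^*(Y)=P/I$. The space $X_n$ is the total space of the universal principal bundle restricted to $Y$. It is $2n$-connected, because $BU(n)$ has no odd cells. The bundle $X(M)$ is obtained from the unitary frame bundle of $TM\otimes\C$ and the $U(n)$-space $X_n$. Equivalently, it is the homotopy pullback of $Y\to BU(n)$ along the classifying map of $TM\otimes\C$.

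\begin{theorem}[Haefliger \cite{Hae76}, Bott--Segal \cite{BS}]\label{thm:HBS}
The cdga $C^*_{GF}(M)$ is a model over $\R$ for the space of continuous sections of $X(M)$.
\end{theorem}

We will deform the characteristic classes of $M$, so we allow them to be arbitrary. In Sections \ref{sec:models}--\ref{sec:total}, $Z$ is a connected finite simplicial complex of dimension at most $n$. Let $A$ be its cdga of rational polynomial forms. Note that $A^q=0$ for $q>n$.

\begin{definition}
A \emph{twisting} on $Z$ is a map of graded algebras $\varphi\colon P\to H^*(Z)$. We denote its image by $R_\varphi$, and call $\varphi$ \emph{real} if $\varphi(c_i)=0$ for all odd $i$. A twisting is the same as a homotopy class of maps
$$Z\longrightarrow BU(n)_\Q\simeq\textstyle\prod_{i=1}^nK(\Q,2i).$$
Let $E_\varphi\to Z$ be the homotopy pullback of $Y_\Q\to BU(n)_\Q$ along such a map, and let $\Gamma_\varphi$ be its space of sections.
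\end{definition}

\begin{example}\label{ex:manifold}
A triangulated manifold $M$ has the real twisting $\varphi_M(c_i)=c_i(TM\otimes\C)$, with $R_{\varphi_M}=\Pont(M)$. The fibration $E_{\varphi_M}$ is the fibrewise rationalisation of $X(M)$, so $\Gamma_{\varphi_M}$ is the rationalisation of the section space of $X(M)$ \cite{Mol}. Hence $C^*_{GF}(M)$ is a real model for $\Gamma_{\varphi_M}$.
\end{example}

\begin{lemma}\label{lem:skeleton}
The projection $P\to P/I$, with zero differentials, is a model for $Y\to BU(n)$.
\end{lemma}
\begin{proof}
The map is modelled by some $P\to B$, where $B$ is the minimal model of $Y$. Let $B'$ be the sum of $B^{>2n}$ and a complement to the cocycles in $B^{2n}$. It is an acyclic differential ideal. The composite $P\to B/B'$ kills $I$, and the resulting map $P/I\to B/B'$ is a quasi-isomorphism.
\end{proof}

Fix a minimal relative Sullivan model $(P\otimes\Lambda V,d)\to P/I$. Then $\Lambda V$ is the minimal model of $X_n$, so $V$ has finite type and lies in degrees at least $2n+1$.

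A \emph{lift} of a twisting $\varphi$ is a cdga map $\tilde\varphi\colon P\to A$ inducing it; in other words, a choice of cocycles representing the $\varphi(c_i)$. For any lift,
\begin{equation}\label{eq:relativemodel}
(A\otimes\Lambda V,d_{\tilde\varphi}):=A\otimes_P(P\otimes\Lambda V)\ \simeq\ A\otimes^{\mathbb L}_PP/I
\end{equation}
is a relative Sullivan model for $E_\varphi\to Z$ \cite[\S20]{Hal}. Write $d^{(\ell)}\colon V\to A\otimes\Lambda^\ell V$ for the components of its differential. We have $d^{(0)}=0$, since $A$ vanishes above degree $n$.

We recall the standard model for sections. Grade $A\otimes V^\vee$ homologically, placing $A^a\otimes(V^q)^\vee$ in degree $q-a\ge n+1$. The transposes of the $d^{(\ell)}$ are $A$-multilinear maps $\Sym^\ell(A\otimes V^\vee)\to A\otimes V^\vee$. Together with $d_A$ they extend to a coderivation $\partial_{\tilde\varphi}$ of the coalgebra $\Sym(A\otimes V^\vee)$, which squares to zero.

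\begin{theorem}[Haefliger \cite{Hae82}; see also \cite{Ber}]\label{thm:sectionmodel}
There is an isomorphism
$$H_*(\Gamma_\varphi)\cong H_*\big(\Sym(A\otimes V^\vee),\partial_{\tilde\varphi}\big).$$
\end{theorem}

\begin{remark}
In this form the theorem does not require $A$ to have finite type. The space $\Gamma_\varphi$ is the nerve of the $L_\infty$-algebra defined by $\partial_{\tilde\varphi}$. Homotopy transfer to $H^*(Z)\otimes V^\vee$ replaces that algebra by one of finite type, without changing either side.
\end{remark}

\section{Section spaces in terms of the ring $R_\varphi$}\label{sec:sections}

This section is devoted to the following result.

\begin{theorem}\label{thm:sections}
Let $\varphi$ and $\psi$ be twistings on $Z$.
\begin{enumerate}
\item If $R_\psi=R_\varphi$, then $E_\psi$ and $E_\varphi$ are fibre homotopy equivalent, and so $\Gamma_\psi\simeq\Gamma_\varphi$.
\item If $R_\psi\subset R_\varphi$, then $\dim H^j(\Gamma_\varphi)\le\dim H^j(\Gamma_\psi)$ for all $j$.
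\end{enumerate}
\end{theorem}

The ideal $I$ is defined by degree alone, so it is preserved by every graded automorphism of $P$. This gives (1). For (2) we exhibit $\psi$ as a limit of twistings with image $R_\varphi$.

\subsection{Changing generators}
For a graded endomorphism $e$ of $P$, let $\lambda_i(e)$ be the coefficient of $c_i$ in $e(c_i)$. The map $e$ is an automorphism if and only if every $\lambda_i(e)$ is non-zero.

\begin{lemma}\label{lem:automorphism}
If $R_\psi\subset R_\varphi$, then $\psi=\varphi\circ e$ for a graded endomorphism $e$ of $P$. If $R_\psi=R_\varphi$, then $e$ may be chosen invertible.
\end{lemma}
\begin{proof}
Let $e(c_i)\in P^{2i}$ be any preimage of $\psi(c_i)$ under $\varphi$. This proves the first claim.

Now let $R=R_\psi=R_\varphi$, and suppose that $\lambda_i(e)=0$. Then $\psi(c_i)$ is decomposable in $R$, and hence so is every element of $R^{2i}=\psi(P^{2i})$. In particular $\varphi(c_i)=\varphi(q)$ for a decomposable $q\in P^{2i}$. Replacing $e(c_i)$ by $e(c_i)+c_i-q$ preserves the identity $\psi=\varphi\circ e$, makes $\lambda_i(e)=1$, and leaves the other $\lambda_j(e)$ unchanged. We do this for each such $i$.
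\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sections}(1)]
Write $\psi=\varphi\circ e$ with $e$ invertible, and let $\varepsilon$ be the self-equivalence of $BU(n)_\Q$ inducing $e$. Since $e(I)=I$, the map $e$ gives an automorphism of the arrow $P\to P/I$. By Lemma \ref{lem:skeleton} and spatial realisation, $\varepsilon$ is covered up to homotopy by a self-equivalence of $Y_\Q$. Thus the fibration $Y_\Q\to BU(n)_\Q$ is fibre homotopy equivalent to its own pullback along $\varepsilon$. If $g$ classifies $\varphi$, then $\varepsilon\circ g$ classifies $\psi$. Pulling the equivalence back along $g$ gives $E_\varphi\simeq E_\psi$ over $Z$.
\end{proof}

\subsection{Degenerating a twisting}
Suppose that $R_\psi\subset R_\varphi$, and choose lifts of both twistings. Define a cdga map
\begin{equation}\label{eq:family}
\tilde\varphi_t\colon P\to A[t],\qquad c_i\mapsto\tilde\psi(c_i)+t\,\tilde\varphi(c_i),
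\end{equation}
where $t$ has degree zero and $dt=0$. Setting $t=a\in\Q$ gives a lift of a twisting $\varphi_a$, with $\varphi_0=\psi$.

\begin{lemma}\label{lem:generic}
For all but finitely many $a\in\Q$ we have $R_{\varphi_a}=R_\varphi$, and hence $E_{\varphi_a}\simeq E_\varphi$ over $Z$.
\end{lemma}
\begin{proof}
Write $\psi=\varphi\circ e$, and define $e_a$ by $e_a(c_i)=e(c_i)+ac_i$. Then $\varphi_a=\varphi\circ e_a$, and $e_a$ is invertible unless $a=-\lambda_i(e)$ for some $i$. Now apply Theorem \ref{thm:sections}(1).
\end{proof}

\begin{lemma}[Semicontinuity]\label{lem:semicontinuity}
Let $C$ be a complex of free $\Q[t]$-modules whose homology is finitely generated in each degree, and put $C(a)=C/(t-a)C$. For each $j$, all but finitely many $a\in\Q$ satisfy
$$\dim H_j(C(a))\le\dim H_j(C(0)).$$
\end{lemma}
\begin{proof}
By the universal coefficient theorem, $\dim H_j(C(a))$ is at least the rank of $H_j(C)$. Equality holds when $H_j(C)$ and $H_{j-1}(C)$ have no $(t-a)$-torsion, which excludes finitely many $a$.
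\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sections}(2)]
The family \eqref{eq:family} defines a differential on the free $\Q[t]$-module $C=\Sym(A\otimes V^\vee)[t]$. By Theorem \ref{thm:sectionmodel}, $C(a)$ computes $H_*(\Gamma_{\varphi_a})$. In view of Lemmas \ref{lem:generic} and \ref{lem:semicontinuity}, it is enough to show that each $H_j(C)$ is finitely generated.

The differential does not increase word length. Its length-preserving part consists of $d_A$ and the transpose of $d^{(1)}$. By minimality, the linear part of $d$ on $P\otimes\Lambda V$ has coefficients in $P^{\ge2}$, so this transpose strictly increases the total $V^\vee$-degree. Filter $C$ first by word length and then by total $V^\vee$-degree. Both filtrations are finite in each degree $j$: the length $\ell$ is at most $j/(n+1)$, and the $V^\vee$-degree lies between $j$ and $j+n\ell$. The associated graded complex has differential $d_A$ and homology $\Sym(H^*(Z)\otimes V^\vee)[t]$, which is finitely generated in each degree. As $\Q[t]$ is Noetherian, the same holds for $H_*(C)$.
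\end{proof}

\section{The cohomology of the total space}\label{sec:total}

We now show that a proper inclusion of rings is visible in the cohomology of $E_\varphi$.

\begin{theorem}\label{thm:total}
Let $\varphi$ and $\psi$ be real twistings on $Z$ with $R_\psi\subset R_\varphi$. If $0<k\le n$ and $4\mid k$, then
$$\dim H^{2n+k}(E_\psi)-\dim H^{2n+k}(E_\varphi)\ \ge\ \dim R^k_\varphi-\dim R^k_\psi .$$
\end{theorem}

We split $H^{2n+k}(E_\varphi)$ into weightspaces, compute one of them exactly, and control the others by semicontinuity.

\subsection{The Koszul model and its weights}
Computing the derived tensor product in \eqref{eq:relativemodel} with the Koszul resolution of $P$ as a bimodule, we see that $H^*(E_\varphi)$ is the cohomology of
\begin{equation}\label{eq:koszul}
K_{\tilde\varphi}=A\otimes\Lambda(h_1,\dots,h_n)\otimes P/I,\qquad |h_i|=2i-1,\qquad dh_i=c_i-\tilde\varphi(c_i).
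\end{equation}

\begin{definition}
An index $1\le i\le n$ is \emph{active} if $i$ is even and $2i\le n$, and \emph{inert} otherwise. Let $P'\subset P$ be the polynomial algebra on the active $c_i$. It lies in degrees divisible by $4$.
\end{definition}

A real twisting kills the inert $c_i$, and we always choose its lift to do the same. The group $(\Q^*)^{\{\text{inert }i\}}$ then acts on the cdga $K_{\tilde\varphi}$, with the $i$-th factor scaling both $h_i$ and $c_i$. Thus $K_{\tilde\varphi}$ is a finite direct sum of \emph{weightspaces} $K^{(\mu)}_{\tilde\varphi}$, indexed by monomials $\mu$ in the inert $c_i$. The weight of a monomial in \eqref{eq:koszul} is found by deleting its active variables and replacing each remaining $h_i$ by $c_i$.

For a differential graded $P'$-module $D$, put
$$K'(D)=A\otimes\Lambda(h_i: i\text{ active})\otimes D,\qquad dh_i=c_i-\tilde\varphi(c_i).$$
The functor $K'$ computes $A\otimes^{\mathbb L}_{P'}D$. It is exact and preserves quasi-isomorphisms. If $D$ vanishes below some degree, then so does $K'(D)$. We have
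$$K^{(\mu)}_{\tilde\varphi}=K'(D^{(\mu)}),$$
where $D^{(\mu)}$ is the weight $\mu$ part of $\Lambda(h_i:i\text{ inert})\otimes P/I$, with $dh_i=c_i$. The module $D^{(\mu)}$ does not depend on $\varphi$.

\subsection{A weightspace that measures $R_\varphi$}
Fix $k$ as in Theorem \ref{thm:total}. Write $k=2s$, so that $s$ is even and $2\le s\le n/2$, and set
$$u=s-1,\qquad w=n+2-s .$$
Then $1\le u<w\le n$ and $u+w=n+1$. Both indices are inert, because $u$ is odd and $2w>n$.

\begin{proposition}\label{prop:weightspace}
For $\mu=c_uc_w$ and any real twisting $\varphi$,
$$\dim H^{2n+k}\big(K^{(\mu)}_{\tilde\varphi}\big)=\dim H^{k-1}(Z)+\dim (P')^k-\dim R^k_\varphi .$$
\end{proposition}
\begin{proof}
Let $P'_{\le a}$ be the quotient of $P'$ by the elements of degree greater than $2a$. Since $c_uc_w\in I$, the module $D^{(\mu)}$ is the two-term complex
\begin{align*}
h_uh_w\,P'_{\le n}&\longrightarrow c_uh_w\,P'_{\le n-u}\ \oplus\ h_uc_w\,P'_{\le n-w},\\
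h_uh_w\gamma&\longmapsto c_uh_w\gamma-h_uc_w\gamma .
\end{align*}
Here $|h_uh_w|=2n$ and $|c_uh_w|=|h_uc_w|=2n+1$. We have $2(n-w)=k-4$, so
$$P'_{\le n-w}=P'/J,\qquad\text{where } J=(P')^{\ge k}.$$
Let $\alpha\mapsto\bar\alpha$ be the projection $P'_{\le n-u}\to P'_{\le n-w}$. The formulas
$$\theta(c_uh_w\alpha+h_uc_w\beta)=\bar\alpha+\beta,\qquad\theta(h_uh_w\gamma)=0$$
define a surjective $P'$-linear chain map $\theta\colon D^{(\mu)}\to P'/J$ of degree $-(2n+1)$.

The kernel of $\theta$ is the two-term complex
$$h_uh_w\,P'_{\le n}\longrightarrow\{c_uh_w\alpha-h_uc_w\bar\alpha\}\cong P'_{\le n-u},$$
whose differential is the projection. It is therefore quasi-isomorphic to its submodule spanned by the $h_uh_w\gamma$ with $|\gamma|>2(n-u)$. That submodule lies in degrees at least
$$2n+2(n-u)+2=4n+4-k\ \ge\ 3n+4 .$$
So $K'(\ker\theta)$ has no cohomology below degree $3n+4$. Since $2n+k\le3n$, the map $\theta$ induces an isomorphism
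\begin{equation}\label{eq:theta}
H^{2n+k}\big(K^{(\mu)}_{\tilde\varphi}\big)\cong H^{k-1}\big(K'(P'/J)\big).
\end{equation}

Now apply $K'$ to $0\to J\to P'\to P'/J\to0$. The $A$-algebra map $K'(P')\to A$ with $h_i\mapsto0$ and $c_i\mapsto\tilde\varphi(c_i)$ is a quasi-isomorphism. The complex $K'(J)$ vanishes below degree $k$, and $H^k(K'(J))=H^0(Z)\otimes J^k=(P')^k$. The long exact sequence therefore contains
$$0\to H^{k-1}(Z)\to H^{k-1}\big(K'(P'/J)\big)\to(P')^k\xrightarrow{\ \varphi\ }H^k(Z).$$
The last map has image $R^k_\varphi$. Together with \eqref{eq:theta}, this gives the formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:total}]
The family \eqref{eq:family} kills the inert $c_i$. So the Koszul complex $K_{\tilde\varphi_t}$ is a finite direct sum of weightspaces, each a complex of free $\Q[t]$-modules. Filtering by the number of factors $h_i$ leaves only the differential $d_A$, so each weightspace has finitely generated cohomology.

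By Lemmas \ref{lem:generic} and \ref{lem:semicontinuity}, we can choose $a\in\Q$ such that $R_{\varphi_a}=R_\varphi$ and
$$\dim H^{2n+k}\big(K^{(\mu)}_{\tilde\psi}\big)-\dim H^{2n+k}\big(K^{(\mu)}_{\tilde\varphi_a}\big)\ \ge\ 0$$
for every $\mu$. For $\mu=c_uc_w$, Proposition \ref{prop:weightspace} shows that this difference is $\dim R^k_\varphi-\dim R^k_\psi$. We sum over $\mu$ and use $E_{\varphi_a}\simeq E_\varphi$.
\end{proof}

\subsection{The fibration determines the ring}

\begin{theorem}\label{thm:fibrations}
Let $\varphi$ and $\psi$ be real twistings on $Z$. Then $E_\varphi$ and $E_\psi$ are fibre homotopy equivalent if and only if $R_\varphi=R_\psi$.
\end{theorem}
\begin{proof}
One direction is Theorem \ref{thm:sections}(1). For the other, suppose that $R_\varphi\ne R_\psi$, and let $k$ be the least degree in which they differ. Then $0<k\le n$ and $4\mid k$. After exchanging $\varphi$ and $\psi$ if necessary, $R^k_\varphi\not\subset R^k_\psi$. So some $z\in H_k(Z)$ pairs to zero with $R^k_\psi$ but not with $R^k_\varphi$.

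By Thom's theorem \cite{Thom}, a non-zero multiple of $z$ equals $g_*[S]$ for a map $g\colon S\to Z$ from a closed oriented smooth $k$-manifold. Taking connected sums, we may assume that $S$ is connected. Consider the real twistings $g^*\varphi$ and $g^*\psi$ on $S$. Their images agree below degree $k$ and vanish above it. In degree $k$ we have
$$R^k_{g^*\psi}=0,\qquad R^k_{g^*\varphi}=H^k(S)\cong\Q .$$
Theorem \ref{thm:total} applies to $S$ and shows that $g^*E_\varphi$ and $g^*E_\psi$ have different Betti numbers in degree $2n+k$. Hence $E_\varphi$ and $E_\psi$ are not fibre homotopy equivalent.
\end{proof}

Theorem \ref{thm:introfibrations} is the case $Z=M$, $\varphi=\varphi_M$ and $\psi=f^*\varphi_N$.

\section{Gelfand--Fuks cohomology of closed manifolds}\label{sec:manifolds}

To transfer Theorem \ref{thm:total} to section spaces we use the following form of Losik's theorem \cite{Los}. We include a proof for arbitrary twistings.

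\begin{proposition}\label{prop:losik}
Let $\varphi$ be a twisting on a closed orientable $n$-manifold $M$. Then $H^j(\Gamma_\varphi)\cong H^{j+n}(E_\varphi)$ for $1\le j\le2n$.
\end{proposition}
\begin{proof}
In the complex of Theorem \ref{thm:sectionmodel}, the words of length one form a subcomplex, and longer words have degree at least $2n+2$. So $H_j(\Gamma_\varphi)\cong H_j(A\otimes V^\vee)$ for $1\le j\le2n$.

As $d^{(0)}=0$, each $A\otimes\Lambda^{\ge\ell}V$ is a subcomplex of \eqref{eq:relativemodel}. Let $L=A\otimes V$ be the semifree $A$-module $(A\otimes\Lambda^{\ge1}V)/(A\otimes\Lambda^{\ge2}V)$. The complex $A\otimes V^\vee$ is $\Hom_A(L,A)$. Its dual is $A^\vee\otimes_AL$, since $V$ has finite type and $A$ is bounded. By Poincar\'e duality, integration over $M$ gives a quasi-isomorphism of $A$-modules $A\to A^\vee$ of degree $-n$. Therefore $H^j(\Gamma_\varphi)\cong H^{j+n}(L)$.

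Finally, $A$ lies in degrees at most $n$, and $A\otimes\Lambda^{\ge2}V$ lies in degrees at least $4n+2$. Hence $H^q(L)\cong H^q(A\otimes\Lambda V)=H^q(E_\varphi)$ for $n<q\le3n$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $f\colon M\to N$ be a homotopy equivalence with $f^*\Pont(N)\subset\Pont(M)$.
\begin{enumerate}
\item If the inclusion is an equality, then the cdgas $C^*_{GF}(M)$ and $C^*_{GF}(N)$ are quasi-isomorphic.
\item For all $j$ we have $\beta_j(M)\le\beta_j(N)$.
\item If $M$ is orientable and $0<k\le n$, then
$$\beta_{n+k}(N)-\beta_{n+k}(M)\ \ge\ \dim\Pont^k(M)-\dim\Pont^k(N).$$
\end{enumerate}
\end{theorem}
\begin{proof}
Consider the real twistings $\varphi=\varphi_M$ and $\psi=f^*\varphi_N$ on $M$. Their images are $\Pont(M)$ and $f^*\Pont(N)$, and $f$ induces an equivalence $\Gamma_{\varphi_N}\simeq\Gamma_\psi$. By Example \ref{ex:manifold}, $C^*_{GF}(M)$ and $C^*_{GF}(N)$ are real models for $\Gamma_\varphi$ and $\Gamma_\psi$. Parts (1) and (2) now follow from Theorem \ref{thm:sections}.

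If $4\mid k$, part (3) follows from Theorem \ref{thm:total} and Proposition \ref{prop:losik} with $j=n+k$. Otherwise its right-hand side is zero, and it follows from (2).
\end{proof}

\begin{corollary}\label{cor:untwisting}
For all $j$ we have $\beta_j(M)\le\dim H^j(\map(M,X_n))$. If $M$ is orientable, equality holds for all $j$ if and only if all rational Pontryagin classes of $M$ vanish.
\end{corollary}
\begin{proof}
Repeat the previous proof with the twisting $\psi$ that kills every $c_i$. It has $R_\psi=\Q$ and $\Gamma_\psi\simeq\map(M,X_n)_\Q$.
\end{proof}

\subsection{Homotopy invariance}
We use a standard consequence of Browder--Novikov surgery; see \cite[\S6]{Dav}. Here $L_i$ is the $i$-th Hirzebruch class. Recall that $L_1=p_1/3$, and that the $L_i$ also generate the Pontryagin ring.

\begin{theorem}[Browder, Novikov]\label{thm:surgery}
Let $N$ be simply connected with $n\ge5$, and let $x_i\in H^{4i}(N)$ be given for $0<4i<n$. Then there are an integer $r\ne0$, a closed smooth manifold $M$ and a homotopy equivalence $f\colon M\to N$ such that $L_i(M)=f^*(L_i(N)+rx_i)$ for $0<4i<n$.
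\end{theorem}

\begin{theorem}\label{thm:invariance}
For $n\le5$, homotopy equivalent closed $n$-manifolds have quasi-isomorphic Gelfand--Fuks cochain algebras. For every $n\ge6$, there is a manifold $M\simeq S^4\times S^{n-4}$ with
$$\beta_{n+4}(M)<\beta_{n+4}(S^4\times S^{n-4}).$$
\end{theorem}
\begin{proof}
For $n\le5$ the ring $\Pont$ is generated by $p_1$, so by Theorem \ref{thm:main}(1) it suffices to see that homotopy equivalences preserve $p_1$ rationally. Rational cohomology injects into that of the orientation cover, so we may assume the manifolds orientable. For $n\le3$ the class is zero. For $n=4$ we use the signature theorem. For $n=5$ we use Novikov's theorem \cite{Nov} that $L_i$ is a homotopy invariant of closed orientable $(4i+1)$-manifolds.

For $n\ge6$, the manifold $N=S^4\times S^{n-4}$ is simply connected and has $\Pont(N)=\Q$. Theorem \ref{thm:surgery}, with $x_1\ne0$, gives $M\simeq N$ with $p_1(M)\ne0$. Now apply Theorem \ref{thm:main}(3) with $k=4$.
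\end{proof}

\subsection{Examples}
The first Betti number affected by $p_1$ can be computed exactly.

\begin{proposition}\label{prop:explicit}
Let $M$ be orientable, with $n\ge4$ and $H^1(M)=H^3(M)=0$. If $p_1(M)=0$, then $\beta_{n+4}(M)$ is the number of partitions of $n$. If $p_1(M)\ne0$, then $\beta_{n+4}(M)=0$.
\end{proposition}
\begin{proof}
By Proposition \ref{prop:losik} we must compute $H^{2n+4}$ of the complex \eqref{eq:koszul}. Filtering by the degree in $A$ gives a spectral sequence with $E_2=H^*(M)\otimes H^*(X_n)$. The twisting terms raise this degree by at least $4$, so $E_4=E_2$.

Write $c_J=c_{j_1}\cdots c_{j_r}$ and $|J|=j_1+\dots+j_r$. Vey's basis \cite{God} of $\widetilde H^*(X_n)$ consists of the classes $h_{i_1}\cdots h_{i_l}c_J$ with
$$i_1<\dots<i_l,\qquad i_1\le j_1\le\dots\le j_r,\qquad |J|\le n<i_1+|J| .$$
It shows that $H^{2n+2}(X_n)=0$, and that $H^{2n+4}(X_n)$ has as basis the $h_1h_2c_J$ with $|J|=n$. By the hypothesis on $M$, these classes span the whole of $E_2$ in total degree $2n+4$. They lie in the zeroth column, so they are not hit. In the complex \eqref{eq:koszul},
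$$d(h_1h_2c_J)=\tilde\varphi_M(c_2)\,h_1c_J .$$
If $p_1(M)=0$, we may take $\tilde\varphi_M(c_2)=0$, and all these classes survive. Otherwise $d_4$ is injective on their span, because the $h_1c_J$ are distinct elements of Vey's basis.
\end{proof}

There are $11$ partitions of $6$, which gives the example on $S^2\times S^4$ from the introduction.

\begin{example}
The number of different Gelfand--Fuks cohomologies in one homotopy type is unbounded. Let $N=S^2\times S^4\times S^8\times\dots\times S^{4m}$, and let $y_i\in H^{4i}(N)$ be pulled back from a generator on the factor $S^{4i}$. For $0\le l\le m$, Theorem \ref{thm:surgery} gives a manifold $M_l\simeq N$ whose Pontryagin ring corresponds to the subalgebra generated by $y_1,\dots,y_l$. These subalgebras increase strictly. By Theorem \ref{thm:main}(3), no two of $M_0,\dots,M_m$ have the same sequence of numbers $\beta_j$.
\end{example}

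\begin{example}
Let $M\simeq\C P^m$, where $m\ge3$ and $24\nmid m+1$, and let $x$ generate $H^2(M;\mathbb Z)$. Modulo torsion, the class $p_1$ is a homotopy invariant mod $24$ \cite{AH}. So $p_1(M)\equiv(m+1)x^2$ mod $24$, and $p_1(M)\ne0$. Thus $\Pont(M)$ is always the subalgebra generated by $x^2$, and Theorem \ref{thm:main}(1) gives
$$C^*_{GF}(M)\simeq C^*_{GF}(\C P^m).$$
The class $p_1(M)$ itself takes infinitely many values in this homotopy type: the set of values that the integer $r$ of Theorem \ref{thm:surgery} may take contains all multiples of some non-zero integer \cite[\S6]{Dav}.
\end{example}

\subsection{A comment on rings that are not nested}
Theorem \ref{thm:fibrations} recovers $\Pont(M)$ from the bundle $X(M)$ without any further hypothesis. For the section space, Theorem \ref{thm:main}(3) separates two Pontryagin rings only when one contains the other. We have not shown that the abstract cdga $C^*_{GF}(M)$ determines the pair $(H^*(M;\R),\Pont(M)\otimes\R)$, and we do not know whether it does.

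\end{document}
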